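\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\D}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Eb}{\mathbb E}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\newcommand{\K}{\operatorname{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\thick}{\operatorname{thick}}
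\newcommand{\proj}{\operatorname{proj}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\mmod}{\operatorname{mod}}
\newcommand{\dsilt}{d\text{-}\operatorname{silt}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\cotors}{\operatorname{cotors}}
\newcommand{\fptors}{\operatorname{(f,p)-tors}}
\newcommand{\chcotors}{\operatorname{(c,h)-cotors}}

\title[$d$-term silting objects and (co)torsion pairs]
{A short proof of the correspondence between $d$-term silting objects and (co)torsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\La$ be a finite-dimensional algebra and $d\geq2$. Gupta proved that the $d$-term silting objects over $\La$, the complete hereditary cotorsion pairs in $\K^{[-d+1,0]}(\proj\La)$, and the functorially finite positive torsion pairs in $\D^{[-d+2,0]}(\mmod\La)$ form isomorphic posets. We give a short, self-contained proof. It treats a cotorsion class and the matching torsion class as two parts of one subcategory of $\D^b(\mmod\La)$, and passes between this subcategory and the silting object by finitely many approximations. The correspondences of silting objects with $t$-structures and co-$t$-structures are not used. We also recover Gupta's isomorphism between arbitrary cotorsion pairs and torsion pairs.
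\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By work of Adachi, Iyama and Reiten \cite{AIR} and of Pauksztello and Zvonareva \cite{PZ}, the following posets attached to a finite-dimensional algebra $\La$ are isomorphic.
\begin{enumerate}
\item Basic $2$-term silting objects in $\K^b(\proj\La)$, up to isomorphism.
\item Torsion pairs in $\mmod\La$ that are functorially finite.
\item Cotorsion pairs in $\K^{[-1,0]}(\proj\La)$ that are complete.
\end{enumerate}
Garcia \cite{Ga} extended the link between the last two to arbitrary pairs. Gupta \cite{G} then found the form these results take for silting objects with $d\geq 2$ terms. The relevant categories are
\[
\cK=\K^{[-d+1,0]}(\proj\La)\qquad\text{and}\qquad\cH=\D^{[-d+2,0]}(\mmod\La).
\]
Her theorem has led to a tilting theory for $\cH$ \cite{Z,GZ,WZ}, and Huang and Zhang \cite{HZ} have proved a version for more general triangulated categories. The purpose of this paper is to prove the theorem more simply. The maps in the statement are recalled in \S\ref{sec:not}.

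\begin{theorem*}[\ref{main}; {\cite[Theorem~4.1]{G}}]
The maps $\psi$, $\psi'$ and $\Phi$ form a commutative triangle of poset isomorphisms
\[
\begin{tikzcd}
\dsilt\La \arrow[rr,"\psi"]\arrow[rrd,"\psi'"'] && \chcotors\cK\arrow[d,"\Phi"]\\
&&\fptors\cH .
\end{tikzcd}
\]
\end{theorem*}

The two proofs known to us, in \cite{G} and \cite[\S3]{HZ}, both rest on the following.
\begin{enumerate}
\item[(a)] The bijection between silting objects and bounded co-$t$-structures \cite{KY,MSSS}, and a way of extending cotorsion pairs in $\cK$ to co-$t$-structures (\cite[\S4.1]{G}, \cite{AT}).
\item[(b)] The existence of the $t$-structure of a silting object \cite{KY,AMY,WZ}.
\item[(c)] An equivalence $\cK/\add\Sigma^{d-1}\La\simeq\cH$, and its compatibility with cones.
\item[(d)] A description of hereditary cotorsion classes by closure under cones.
\end{enumerate}
The proof in \cite{G} also needs Nakayama duality. Our proof of Theorem~\ref{main} uses none of these results.

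We work instead with subcategories $\U$ lying between $\D^{\leq-d+1}$ and $\D^{\leq0}$ and closed under extensions and summands. Such a $\U$ is determined by $\U\cap\cK$ and also by $\U\cap\cH$ (Lemma~\ref{trace}). In terms of $\U$, both `hereditary' and `positive' just say that $\Sigma\U\subseteq\U$, so there is no need to transport cones from $\cK$ to $\cH$. Two finite constructions then prove the theorem. A chain of right approximations by shifts of a silting object supplies the triangles for both of its pairs (Lemma~\ref{tower}). A chain of $d$ left approximations starting at $\La$ recovers the silting object from either pair (Proposition~\ref{converse}).

Adding Nakayama duality, we also obtain Gupta's theorem on arbitrary pairs. In contrast with \cite{G}, it plays no part in the proof of Theorem~\ref{main}.

\begin{theorem*}[\ref{all}; {\cite[Theorem~3.20]{G}}]
The map $\Phi$ is a poset isomorphism from $\cotors\cK$ to $\tors\cH$. It matches hereditary classes with positive ones, complete classes with covariantly finite ones, and hereditary contravariantly finite classes with $s$-torsion classes.
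\end{theorem*}

Our contribution is the route; the individual tools have earlier sources. Describing torsion classes by larger subcategories of a triangulated category goes back to \cite{HRS}. For $\cH$ see \cite{AET} and, closest to our use, the suspended subcategories of \cite[\S3]{GZ}; for cotorsion classes see \cite{PZ,AT}. The extra summand in Lemma~\ref{cov} is taken from \cite[Lemma~3.8]{G} and \cite[\S3]{HZ}. Lemma~\ref{wak} is Wakamatsu's lemma with its usual proof. Lemma~\ref{tower} is a standard construction (compare \cite[Proposition~2.23]{AI}, \cite[Lemma~4.2]{AMY} and \cite[\S1]{WZ}), and its use in Proposition~\ref{tors} is in the spirit of the constructions of $t$-structures in \cite[\S4]{IY} and \cite[Lemma~5.1]{AMY}. Proposition~\ref{converse} adapts the way Auslander and Reiten \cite{AR} obtain tilting modules. In \S\ref{sec:all} we use the duality formula of \cite[Lemma~3.6]{G} and an argument of Salce \cite{Sa}. All of these are proved below in the form we need.

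\section{Notation and definitions}\label{sec:not}

Let $\La$ be a finite-dimensional algebra over any field. Fix $d\geq2$ and put $n=d-1$. We identify the $\Hom$-finite Krull--Schmidt category $\D=\D^b(\mmod\La)$ with the homotopy category of right bounded complexes over $\proj\La$ with bounded cohomology. Subcategories are full and closed under isomorphisms. We write $\Eb^i(A,B)=\Hom(A,\Sigma^iB)$ and $\Eb=\Eb^1$. Given a triangle $A\to B\to C$, we call $B$ an \emph{extension} of $A$ and $C$. The canonical truncations are $\tau_{\leq i},\tau_{\geq i}$ and the brutal ones are $t_{\leq i},t_{\geq i}$. Superscripts on $\K$ bound the terms of a complex, and those on $\D$ bound its cohomology. Set
\[
\cK=\K^{[-n,0]}(\proj\La),\qquad \cH=\D^{[-n+1,0]},\qquad \N=\D^{\leq-n},\qquad \tau=\tau_{\geq-n+1}.
\]

Represent $Z\in\D^{\leq0}$ by its minimal complex of projectives, and put $\rho Z=t_{\geq-n}Z$. Then $\tau Z\in\cH$ and $\rho Z\in\cK$, and there are triangles
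\begin{equation}\label{tri}
N\to Z\to\tau Z,\qquad N'\to\rho Z\to Z\qquad\text{with }N,N'\in\N.
\end{equation}
Since $\Sigma\N\subseteq\N$ and $\Hom(\N,\cH)=0$, they induce bijections
\begin{equation}\label{adj}
\Hom(\tau Z,H)\cong\Hom(Z,H)\cong\Hom(\rho Z,H)\qquad\text{for }H\in\cH.
\end{equation}
In particular, $\tau\rho Z\cong Z$ when $Z\in\cH$. We also have
\begin{equation}\label{K}
\cK=\{X\in\D^{\leq0}\mid\Eb(X,\N)=0\}.
\end{equation}
Here `$\subseteq$' holds for degree reasons. For `$\supseteq$', take $X$ minimal. Then $\Hom_\La(X^{-i},S)=\Hom(X,\Sigma^iS)=0$ for all simple modules $S$ and all $i>n$, so $X^{-i}=0$ for $i>n$. By \eqref{K}, the category $\cK$ is closed under extensions and summands, and for $C\in\cK$,
\begin{equation}\label{lift}
\text{morphisms $C\to\tau Z$ lift to $Z$, and morphisms $C\to Z$ lift to $\rho Z$.}
\end{equation}

The following notions are those of \cite{G}.

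\begin{definition}
Subcategories $\X,\Y\subseteq\cK$ form a \emph{cotorsion pair} if
\[
\X=\{C\in\cK\mid\Eb(C,\Y)=0\},\qquad \Y=\{C\in\cK\mid\Eb(\X,C)=0\}.
\]
The pair is \emph{hereditary} if $\Eb^k(\X,\Y)=0$ for $k\geq2$. It is \emph{complete} if each $C\in\cK$ lies in triangles $C\to Y\to X$ and $Y'\to X'\to C$ with $X,X'\in\X$ and $Y,Y'\in\Y$.

Subcategories $\T,\F\subseteq\cH$ form a \emph{torsion pair} if
\[
\T=\{Z\in\cH\mid\Hom(Z,\F)=0\},\qquad \F=\T^\perp:=\{Z\in\cH\mid\Hom(\T,Z)=0\}.
\]
The pair is \emph{positive} if $\Eb^k(\T,\F)=0$ for $k\leq-1$. It is \emph{covariantly} (resp.\ \emph{contravariantly}) \emph{finite} if each object of $\cH$ has a left (resp.\ right) $\T$-approximation, and \emph{functorially finite} if both hold.
\end{definition}

A pair is determined by its \emph{cotorsion class} $\Y$ or its \emph{torsion class} $\T$. Inclusion of these classes defines posets $\cotors\cK$ and $\tors\cH$. The complete hereditary cotorsion pairs form the subposet $\chcotors\cK$, and the functorially finite positive torsion pairs form $\fptors\cH$.

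\begin{definition}
A \emph{$d$-term silting object} is an object $M\in\cK$ with $\Eb^i(M,M)=0$ for $i>0$ and $\thick M=\K^b(\proj\La)$. The basic ones, up to isomorphism, form the poset $\dsilt\La$, where $M\leq M'$ means that $\Eb^i(M',M)=0$ for $i>0$ \cite{AI}.
\end{definition}

For such an $M$ and a set of integers $I$, let $\M_I$ be the closure of $\{\Sigma^iM\mid i\in I\}$ under extensions and summands. Put $\X_M=\M_{(-\infty,0]}$, $\Y_M=\M_{[0,\infty)}$ and
\begin{align*}
\U_M&=\{Z\in\D\mid\Hom(\Sigma^iM,Z)=0\text{ for all }i<0\},\\
\F_M&=\{Z\in\cH\mid\Hom(\Sigma^iM,Z)=0\text{ for all }i\geq0\}.
\end{align*}
The three maps of \cite{G} are given by
\begin{gather*}
\psi(M)=(\X_M\cap\cK,\ \Y_M\cap\cK),\qquad \psi'(M)=(\U_M\cap\cH,\ \F_M),\\
\Phi(\X,\Y)=(\tau\Y,\ (\tau\Y)^\perp).
\end{gather*}
That they take values in the stated posets is part of what we prove.

\section{Intermediate classes}

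\subsection{Truncations}

This subsection introduces the subcategories through which $\cK$ and $\cH$ will be compared.

\begin{definition}
An \emph{intermediate class} is a subcategory $\U$ with $\N\subseteq\U\subseteq\D^{\leq0}$ that is closed under extensions and summands. It is \emph{suspended} if $\Sigma\U\subseteq\U$, and \emph{enveloping} if every object of $\cK$ has a left $\U$-approximation.
\end{definition}

For any collections $\X\subseteq\cK$ and $\F\subseteq\cH$, the following are intermediate classes:
\[
\sR(\X)=\{Z\in\D^{\leq0}\mid\Eb(\X,Z)=0\},\qquad
\sL(\F)=\{Z\in\D^{\leq0}\mid\Hom(Z,\F)=0\}.
\]

\begin{lemma}\label{trace}
Let $\U$ and $\U'$ be intermediate classes, and let $k\geq0$.
\begin{enumerate}
\item For $Z\in\D^{\leq0}$, we have $\Sigma^k\rho Z\in\U\iff\Sigma^kZ\in\U\iff\Sigma^k\tau Z\in\U$.
\item $\tau(\U\cap\cK)=\U\cap\cH$.
\item $\Sigma^k(\U\cap\cK)\subseteq\U'\iff\Sigma^k\U\subseteq\U'\iff\Sigma^k(\U\cap\cH)\subseteq\U'$.
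\end{enumerate}
\end{lemma}

\begin{proof}
In a triangle $N\to A\to B\to\Sigma N$ with $N\in\N$, both outer terms lie in $\U$. So $A\in\U$ if and only if $B\in\U$. Applied to the shifts of \eqref{tri}, this gives (1). Part (2) follows because $Z\cong\tau\rho Z$ for $Z\in\cH$. For (3), note that $Z\in\U$ implies $\rho Z\in\U\cap\cK$ and $\tau Z\in\U\cap\cH$, and apply (1) to $\U'$.
\end{proof}

\begin{lemma}\label{pairs}
\leavevmode
\begin{enumerate}
\item Let $(\X,\Y)$ be a cotorsion pair and $\U=\sR(\X)$. Then $\U\cap\cK=\Y$, and the pair is hereditary if and only if $\U$ is suspended. If the pair is complete, then $\U$ is enveloping.
\item Let $(\T,\F)$ be a torsion pair and $\U=\sL(\F)$. Then $\U\cap\cH=\T$, and the pair is positive if and only if $\U$ is suspended.
\end{enumerate}
\end{lemma}

\begin{proof}
The equalities hold by definition. Being hereditary means that $\Sigma^k\Y\subseteq\U$ for all $k\geq1$, and being positive means that $\Sigma^k\T\subseteq\U$ for all $k\geq1$. So both equivalences are instances of Lemma~\ref{trace}(3). Finally, in a triangle $C\to Y\to X$ with $Y\in\U$ and $\Eb(X,\U)=0$, the first map is a left $\U$-approximation.
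\end{proof}

\subsection{Left approximations}

\begin{lemma}\label{cov}
An intermediate class $\U$ is enveloping if and only if $\T=\U\cap\cH$ is covariantly finite in $\cH$.
\end{lemma}

\begin{proof}
Let $Z\in\cH$. If $\rho Z\to U$ is a left $\U$-approximation, then $Z\cong\tau\rho Z\to\tau U$ is a left $\T$-approximation, by \eqref{adj} and Lemma~\ref{trace}(1).

Conversely, let $C\in\cK$ and let $\tau C\to T$ be a left $\T$-approximation. By \eqref{lift}, the composite $C\to\tau C\to T$ lifts to $f\colon C\to\rho T$. Let $p\colon C\to t_{\leq-n}C$ be the projection. Both targets lie in $\U$, and we claim that $(f,p)\colon C\to\rho T\oplus t_{\leq-n}C$ is a left $\U$-approximation.

Take $g\colon C\to U$ with $U\in\U$. Its composite with $U\to\tau U$ factors through $C\to T$, hence through $f$. The resulting map $\rho T\to\tau U$ lifts to $h\colon\rho T\to U$ by \eqref{lift}. Then $g-hf$ factors through an object of $\N$ by \eqref{tri}. As $\Hom(t_{\geq-n+1}C,\N)=0$, it factors through $p$.
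\end{proof}

\begin{lemma}[Wakamatsu]\label{wak}
Let $\U$ be an enveloping intermediate class. Every $C\in\cK$ lies in a triangle $C\to Y\to X$ with $Y\in\U\cap\cK$, $X\in\cK$ and $\Eb(X,\U)=0$.
\end{lemma}

\begin{proof}
As $\D$ is Krull--Schmidt, there is a triangle $C\xrightarrow{f}Y\xrightarrow{g}X\xrightarrow{h}\Sigma C$ with $f$ a minimal left $\U$-approximation. Given $e\colon X\to\Sigma U$ with $U\in\U$, form a triangle $U\to E\xrightarrow{q}Y\xrightarrow{eg}\Sigma U$. Since $egf=0$, the map $f$ factors through $q$. Since $E\in\U$, we get $f=qsf$ for some $s\colon Y\to E$. By minimality $qs$ is invertible, so $eg=0$. Thus $e=(\Sigma u)h$ for some $u\colon C\to U$. As $u$ factors through $f$ and $(\Sigma f)h=0$, we get $e=0$.

Hence $\Eb(X,\U)=0$. As $X\in\D^{\leq0}$, \eqref{K} gives $X\in\cK$, and so $Y\in\cK$.
\end{proof}

\section{Silting objects and their pairs}

This section proves the following.

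\begin{theorem}\label{main}
The maps
\begin{gather*}
\psi\colon\dsilt\La\to\chcotors\cK,\qquad \psi'\colon\dsilt\La\to\fptors\cH,\\
\Phi\colon\chcotors\cK\to\fptors\cH
\end{gather*}
are well-defined isomorphisms of posets, and $\Phi\circ\psi=\psi'$.
\end{theorem}

\subsection{The class \texorpdfstring{$\U_M$}{U(M)}}

In this subsection and the next, $M$ is a $d$-term silting object.

\begin{lemma}\label{tower}
For $Z\in\D$ and integers $a\leq b$, there is a triangle $W\to Z\to Z'$ with $W\in\M_{[a,b]}$ and $\Hom(\M_{[a,b]},Z')=0$, such that $Z'\in\Sigma^{b+1}\U_M$ if $Z\in\Sigma^a\U_M$.
\end{lemma}

\begin{proof}
Put $Z_a=Z$. For $j=a,\dots,b$, choose a triangle $B_j\to Z_j\to Z_{j+1}$ whose first map is a right $(\add\Sigma^jM)$-approximation. For $i\leq j$ we have $\Hom(\Sigma^iM,\Sigma B_j)=0$, so the sequence
\[
\Hom(\Sigma^iM,B_j)\to\Hom(\Sigma^iM,Z_j)\to\Hom(\Sigma^iM,Z_{j+1})\to0
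\]
is exact. Thus passing from $Z_j$ to $Z_{j+1}$ makes $\Hom(\Sigma^jM,-)$ vanish, and preserves the vanishing of $\Hom(\Sigma^iM,-)$ for each $i<j$. Since $\Sigma^c\U_M$ is defined by the vanishing of $\Hom(\Sigma^iM,-)$ for $i<c$, the object $Z'=Z_{b+1}$ has the required properties. By the octahedral axiom, the cocone $W$ of $Z\to Z'$ is an iterated extension of the $B_j$.
\end{proof}

\begin{lemma}\label{UM}
The subcategory $\U_M$ is a suspended intermediate class, and
\[
\U_M\cap\cK=\M_{[0,n]}\cap\cK=\Y_M\cap\cK.
\]
Every intermediate class containing $M,\Sigma M,\dots,\Sigma^nM$ contains $\U_M$.
\end{lemma}

\begin{proof}
The subcategory $\U_M$ contains $M$ and is closed under extensions, summands and $\Sigma$. So $\M_{[0,n]}\subseteq\Y_M\subseteq\U_M$. By \eqref{K}, it also contains $\N$.

The objects $P$ with $\Eb^i(P,\U_M)=0$ for all large $i$ form a thick subcategory. It contains $M$, hence $\La$, so $\U_M\subseteq\D^{\leq c}$ for some $c\geq0$. Apply Lemma~\ref{tower} to $Z\in\U_M$ and the interval $[0,c]$. Both $W$ and $Z'\in\Sigma^{c+1}\U_M$ lie in $\D^{\leq0}$, hence so does $Z$. Thus $\U_M$ is intermediate.

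Next apply Lemma~\ref{tower} to $Z\in\U_M\cap\cK$ and $[0,n]$. Then $Z'\in\Sigma^{n+1}\U_M\subseteq\Sigma\N$, so $Z\to Z'$ vanishes by \eqref{K}. Hence $Z$ is a summand of $W\in\M_{[0,n]}$, which proves the equalities. The last claim follows from them by Lemma~\ref{trace}(3).
\end{proof}

\subsection{The maps \texorpdfstring{$\psi$ and $\psi'$}{psi and psi'}}

\begin{proposition}\label{cotors}
The pair $\psi(M)$ is a complete hereditary cotorsion pair with cotorsion class $\U_M\cap\cK$. Moreover, $\U_M$ is enveloping.
\end{proposition}

\begin{proof}
Write $\psi(M)=(\X,\Y)$, so that $\Y=\U_M\cap\cK$ by Lemma~\ref{UM}. The definitions give $\Eb^k(\X_M,\U_M)=0$ for all $k\geq1$.

Let $C\in\cK$, and let $Z$ be either $C$ or $\Sigma C$. Then $Z\in\D^{\leq0}=\Sigma^{-n}\N\subseteq\Sigma^{-n}\U_M$. Lemma~\ref{tower} for $[-n,0]$ gives, after rotation, a triangle $Y\to X\to Z$ with $X\in\X_M$ and $Y\in\U_M$. All three terms lie in $\D^{\leq0}$. We have $\Eb(X,\N)=0$ and $\Eb^2(Z,\N)=0$, hence $\Eb(Y,\N)=0$. By \eqref{K}, $X\in\X$ and $Y\in\Y$. The two choices of $Z$ therefore give triangles
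\[
Y'\to X'\to C,\qquad C\to Y\to X\qquad\text{with }X,X'\in\X\text{ and }Y,Y'\in\Y.
\]
If $\Eb(C,\Y)=0$, the first splits and $C\in\X$. If $\Eb(\X,C)=0$, the second splits and $C\in\Y$. So $(\X,\Y)$ is a complete hereditary cotorsion pair. The map $C\to Y$ is a left $\U_M$-approximation because $\Eb(X,\U_M)=0$.
\end{proof}

\begin{proposition}\label{tors}
The pair $\psi'(M)$ is a functorially finite positive torsion pair.
\end{proposition}

\begin{proof}
Put $\U=\U_M$ and $\T=\U\cap\cH$. For $F\in\cH$, Lemmas~\ref{UM} and~\ref{trace}(3), applied to the intermediate class $\sL(F)$, give
\begin{equation}\label{F}
\begin{aligned}
F\in\F_M\iff\Hom(\U,F)=0&\iff\Hom(\U\cap\cK,F)=0\\
&\iff\Hom(\T,F)=0.
\end{aligned}
\end{equation}
In particular $\F_M=\T^\perp$, and $\Eb^k(\T,\F_M)=0$ for $k\leq-1$ since $\U$ is suspended.

Let $Z\in\cH$, and take the triangle $W\to Z\to Z'$ of Lemma~\ref{tower} for $[0,n]$. Then $Z'\in\D^{\leq0}$; put $F=\tau Z'$. A morphism from an object of $\U\cap\cK$ to $F$ lifts to $Z'$ by \eqref{lift}, and the lift is zero because $\U\cap\cK\subseteq\M_{[0,n]}$. So $F\in\F_M$ by \eqref{F}. Complete the composite $Z\to Z'\to F$ to a triangle
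\[
T\to Z\to F.
\]
It shows that $T\in\D^{\geq-n+1}$. By the octahedral axiom, $T$ is an extension of $W$ and $\tau_{\leq-n}Z'$, so $T\in\U$. Hence $T\in\T$, and $T\to Z$ is a right $\T$-approximation. If $\Hom(Z,\F_M)=0$, then $Z$ is a summand of $T$ and so lies in $\T$.

Thus $(\T,\F_M)$ is a contravariantly finite positive torsion pair. It is covariantly finite by Proposition~\ref{cotors} and Lemma~\ref{cov}.
\end{proof}

\subsection{Recovering the silting object}

\begin{proposition}\label{converse}
Every suspended enveloping intermediate class $\U$ equals $\U_M$ for some $M\in\dsilt\La$.
\end{proposition}

\begin{proof}
Starting from $X_0=\La$, Lemma~\ref{wak} gives triangles in $\cK$
\[
X_i\to M_i\to X_{i+1}\qquad(0\leq i\leq n)
\]
with $M_i\in\U$ and $\Eb(X_{i+1},\U)=0$. Also $\Eb(X_0,\U)=0$, since $\U\subseteq\D^{\leq0}$. As $\U$ is suspended, $\Eb^k(-,\U)$ vanishes for all $k\geq1$ on every $X_i$, and hence on every $M_i$. So $M=M_0\oplus\dots\oplus M_n$ satisfies $M\in\U\subseteq\U_M$. In particular, $\Eb^k(M,M)=0$ for $k\geq1$.

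Applying $\Hom(X_{n+1},-)$ to the triangles gives
\[
\Eb(X_{n+1},X_n)\cong\Eb^2(X_{n+1},X_{n-1})\cong\dots\cong\Eb^{n+1}(X_{n+1},\La).
\]
The last group is zero by \eqref{K}, because $\Sigma^n\La\in\N$. So the last triangle splits and $X_n\in\add M$. Descending induction gives $X_i\in\thick M$ for all $i\leq n$. Thus $\La\in\thick M$, and $M$ is a $d$-term silting object. Now Lemma~\ref{UM} gives $\U_M\subseteq\U$. Deleting repeated summands makes $M$ basic without changing $\U_M$.
\end{proof}

\begin{example}
For $\U=\N$, minimal approximations give $M_0=\dots=M_{n-1}=0$ and $M_n=\Sigma^n\La$. So all $d$ steps can be needed.
\end{example}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
By Propositions~\ref{cotors} and~\ref{tors}, the maps $\psi$ and $\psi'$ are well defined. They send $M$ to the pairs with classes $\U_M\cap\cK$ and $\U_M\cap\cH$, so $\Phi(\psi(M))=\psi'(M)$ by Lemma~\ref{trace}(2).

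By definition, $M\leq M'$ means $M\in\U_{M'}$, which by Lemma~\ref{UM} is equivalent to $\U_M\subseteq\U_{M'}$. By Lemma~\ref{trace}(3), both $\psi$ and $\psi'$ therefore preserve and reflect the order. If either takes the same value at $M$ and $M'$, then $\U_M=\U_{M'}$. In that case Lemma~\ref{tower} for $Z=M'$ and $[0,0]$ gives $Z'\in\Sigma\U_{M'}$, so $M'\to Z'$ is zero and $M'\in\M_{[0,0]}=\add M$. By symmetry $M\cong M'$. Thus both maps are injective.

By Lemmas~\ref{pairs} and~\ref{cov}, every complete hereditary cotorsion class has the form $\U\cap\cK$, and every functorially finite positive torsion class has the form $\U\cap\cH$, with $\U$ a suspended enveloping intermediate class. So both maps are surjective by Proposition~\ref{converse}.

Hence $\psi$ and $\psi'$ are poset isomorphisms, and so is $\Phi=\psi'\circ\psi^{-1}$.
\end{proof}

\section{Arbitrary torsion and cotorsion pairs}\label{sec:all}

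In this section we drop the finiteness and vanishing conditions on the pairs. A torsion pair $(\T,\F)$ is an \emph{$s$-torsion pair} if $\Eb^{-1}(\T,\F)=0$ and
\begin{equation}\label{S}
\text{every $Z\in\cH$ lies in a triangle $T\to Z\to F$ with $T\in\T$ and $F\in\F$};
\end{equation}
see \cite[Definition~3.1 and Proposition~3.2]{AET}. Let $\nu\colon\proj\La\to\inj\La$ be the Nakayama equivalence, applied termwise to complexes, and let $\mathrm D$ be the vector space dual. We use the classical duality $\mathrm D\Hom(X,Z)\cong\Hom(Z,\nu X)$ for $X\in\K^b(\proj\La)$ and $Z\in\D$ \cite[\S I.4.6]{H}.

\begin{theorem}\label{all}
The map $\Phi\colon\cotors\cK\to\tors\cH$ is a well-defined poset isomorphism. If $\Phi(\X,\Y)=(\T,\F)$, then
\begin{enumerate}
\item $(\X,\Y)$ is hereditary if and only if $(\T,\F)$ is positive;
\item $(\X,\Y)$ is complete if and only if $\T$ is covariantly finite in $\cH$;
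\item $(\X,\Y)$ is hereditary with $\Y$ contravariantly finite in $\cK$ if and only if $(\T,\F)$ is an $s$-torsion pair.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1.} \emph{The isomorphism.} For $X\in\cK$ put $\theta X=\tau_{\leq0}\Sigma^{-1}\nu X\in\cH$. For $Z\in\D^{\leq0}$,
\[
\mathrm D\Eb(X,Z)\cong\Hom(Z,\Sigma^{-1}\nu X)\cong\Hom(Z,\theta X).
\]
So $\sR(\X)=\sL(\theta\X)$ for every collection $\X\subseteq\cK$. Every $F\in\cH$ is isomorphic to some $\theta X$: take an injective resolution $I$ of $F$ in degrees $\geq-n+1$, and $X=\nu^{-1}\Sigma\,t_{\leq1}I$. Hence the classes $\sR(\X)$ and the classes $\sL(\F)$, for arbitrary collections $\X\subseteq\cK$ and $\F\subseteq\cH$, form the same family.

Taking an orthogonal three times gives the same result as taking it once. So the cotorsion classes are exactly the intersections of members of this family with $\cK$, and the torsion classes are exactly their intersections with $\cH$. By Lemma~\ref{trace}(3), $\U\cap\cK\mapsto\U\cap\cH$ is a well-defined poset isomorphism between them, and by Lemma~\ref{trace}(2) it is $\Phi$.

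From now on let $\Phi(\X,\Y)=(\T,\F)$. Then $\sR(\X)=\sL(\F)$ by Lemma~\ref{trace}; call this class $\U$. Part (1) is now Lemma~\ref{pairs}.

\medskip
\textbf{Step 2.} \emph{Proof of} (2). By Lemmas~\ref{pairs} and~\ref{cov}, it remains to show that $(\X,\Y)$ is complete when $\U$ is enveloping. Let $C\in\cK$. Lemma~\ref{wak} gives one of the two triangles. For the other, consider the triangle $C'\to C^0\to C$, where $C'=\Sigma^{-1}t_{\leq-1}C\in\cK$ and the projective module $C^0$ lies in $\X$. Take $C'\to Y\to X$ as in Lemma~\ref{wak}. The homotopy pushout $E$ of $Y\leftarrow C'\to C^0$ lies in triangles $C^0\to E\to X$ and $Y\to E\to C$. The first shows that $E\in\X$, so the second is the triangle we need.

\medskip
\textbf{Step 3.} \emph{Proof of} (3). The condition $\Eb^{-1}(\T,\F)=0$ says that $\Sigma\T\subseteq\U$. By Lemmas~\ref{trace}(3) and~\ref{pairs}, it holds exactly when $(\X,\Y)$ is hereditary. So it suffices to show that $\Y$ is contravariantly finite if and only if \eqref{S} holds.

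Assume \eqref{S}. For $C\in\cK$, take such a triangle $T\to\tau C\to F$. The cocone $U$ of $C\to F$ is an extension of $\tau_{\leq-n}C$ and $T$, so $U\in\U$. By $\Hom(\U,F)=0$ and \eqref{lift}, the composite $\rho U\to U\to C$ is a right $\Y$-approximation.

Conversely, let $Z\in\cH$ and let $Y\to\rho Z$ be a right $\Y$-approximation. Given $U\to Z$ with $U\in\U$, the composite $\rho U\to Z$ lifts to $\rho Z$ and then to $Y$. By \eqref{adj}, $U\to Z$ therefore factors through the induced map $\tau Y\to Z$. This map is thus a right $\U$-approximation. Pass to a minimal one $T\to Z$, with $T\in\T$ a summand of $\tau Y$, and let $F\in\D^{\leq0}$ be its cone. The first paragraph of the proof of Lemma~\ref{wak} uses only minimality and closure under extensions, and its dual gives $\Hom(\U,F)=0$. In particular $\Hom(\N,F)=0$, so $F\in\cH$. Hence $F\in\T^\perp=\F$, and \eqref{S} holds.
\end{proof}

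\begin{thebibliography}{MSSS}

\bibitem[AET]{AET} T.~Adachi, H.~Enomoto and M.~Tsukamoto, \emph{Intervals of $s$-torsion pairs in extriangulated categories with negative first extensions}, Math. Proc. Cambridge Philos. Soc. \textbf{174} (2023), 451--469.

\bibitem[AIR]{AIR} T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem[AMY]{AMY} T.~Adachi, Y.~Mizuno and D.~Yang, \emph{Discreteness of silting objects and $t$-structures in triangulated categories}, Proc. Lond. Math. Soc. \textbf{118} (2019), 1--42.

\bibitem[AT]{AT} T.~Adachi and M.~Tsukamoto, \emph{Hereditary cotorsion pairs and silting subcategories in extriangulated categories}, J. Algebra \textbf{594} (2022), 109--137.

\bibitem[AI]{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. \textbf{85} (2012), 633--668.

\bibitem[AR]{AR} M.~Auslander and I.~Reiten, \emph{Applications of contravariantly finite subcategories}, Adv. Math. \textbf{86} (1991), 111--152.

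\bibitem[Ga]{Ga} M.~Garcia, \emph{On $g$-finiteness in the category of projective presentations}, arXiv:2406.04134.

\bibitem[G]{G} E.~Gupta, \emph{On $d$-term silting objects and (co) torsion pairs in truncated derived categories}, arXiv:2407.10562.

\bibitem[GZ]{GZ} E.~Gupta and Y.~Zhou, \emph{Semibricks and wide subcategories in extended module categories}, arXiv:2511.08157.

\bibitem[H]{H} D.~Happel, \emph{Triangulated categories in the representation theory of finite dimensional algebras}, London Math. Soc. Lecture Note Ser. 119, Cambridge University Press, 1988.

\bibitem[HRS]{HRS} D.~Happel, I.~Reiten and S.~O.~Smal\o, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

\bibitem[HZ]{HZ} L.~Huang and H.~Zhang, \emph{Silting subcategories and (co)torsion pairs associated to extended hearts}, arXiv:2606.13508.

\bibitem[IY]{IY} O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. \textbf{370} (2018), 7861--7898.

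\bibitem[KY]{KY} S.~Koenig and D.~Yang, \emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras}, Doc. Math. \textbf{19} (2014), 403--438.

\bibitem[MSSS]{MSSS} O.~Mendoza, E.~C.~S\'aenz, V.~Santiago and M.~J.~Souto Salorio, \emph{Auslander--Buchweitz context and co-$t$-structures}, Appl. Categ. Structures \textbf{21} (2013), 417--440.

\bibitem[PZ]{PZ} D.~Pauksztello and A.~Zvonareva, \emph{Co-$t$-structures, cotilting and cotorsion pairs}, Math. Proc. Cambridge Philos. Soc. \textbf{175} (2023), 89--106.

\bibitem[Sa]{Sa} L.~Salce, \emph{Cotorsion theories for abelian groups}, Symposia Math. \textbf{23} (1979), 11--32.

\bibitem[WZ]{WZ} J.~Wei and Y.~Zhou, \emph{AIR tilting subcategories of extended hearts}, arXiv:2512.13218.

\bibitem[Z]{Z} Y.~Zhou, \emph{Tilting theory for extended module categories}, arXiv:2411.15473.

\end{thebibliography}
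\end{document}
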